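\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\TM}{\mathcal{T}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\bk}{{\bm k}}
\newcommand{\bv}{{\bm v}}
\newcommand{\bl}{{\bm \ell}}
\newcommand{\bphi}{{\bm \phi}}
\newcommand{\bF}{{\bm F}}
\begin{document}
\title{Vertex corrections and bounds for spin transport in a Fermi gas close to the BCS transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the dc spin conductivity of a balanced Fermi gas in the self-consistent $T$-matrix theory, which contains the pseudogap, finite lifetimes, and vertex corrections together. We take the dc limit of this theory analytically, for any scattering length and any temperature in the normal phase. The conductivity turns out to be a sum of two non-negative terms. One is the variance of a random walk whose steps are the momentum gradient of the phase of the Green's function. The other is a Fisher information of the spectral function. This formula needs no analytic continuation and yields upper and lower bounds on the spin-transport relaxation rate, one of which requires only the single-particle Green's function. At weak coupling we obtain in closed form the square-root cusp of the spin-diffusion constant at the transition. Its amplitude is insensitive to the ratio of the pair correlation length to the mean free path. The usual Boltzmann ansatz and the Kubo formula without vertex corrections underestimate it by factors of 2.05 and 1.30.
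\end{abstract}
\maketitle

\section{Introduction}
\label{sec:int}

Collisions cannot degrade the mass current of a Galilean-invariant gas, but they do degrade its spin current. In a resonant Fermi gas this spin drag is so strong that the spin-diffusion constant $D_s$ is of order $\hbar/m$ \cite{sommer}. A recent experiment in a uniform, partially polarized gas found $D_s\approx2.2\,\hbar/m$ \cite{zhang}. Establishing precise theoretical bounds on spin transport is a recognized open problem \cite{review}.

Close to the superfluid transition three effects matter. Pairing fluctuations strengthen the scattering. They also broaden the single-particle spectrum and open a pseudogap. Finally, vertex corrections make the decay of a current differ from the decay of a particle. Mink {\it et al.} \cite{mink} examined these effects in two separate calculations. Their Boltzmann calculation contains vertex corrections, within a drift ansatz, but has sharp quasiparticles. Their Kubo calculation has broad spectra but no vertex corrections. The results were qualitatively similar, and the combined calculation was left open. In related work, the pseudogap was treated with the lifetime as an input \cite{wulin}, and the spin drag was reconstructed from quantum Monte Carlo data \cite{qmc}.

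The most complete calculation is that of Enss and Haussmann \cite{eh}. They solved the vertex equation of the self-consistent $T$-matrix, or Luttinger-Ward, theory \cite{haussmann,baym} at imaginary frequencies and found a minimum $D_s\simeq1.3\,\hbar/m$. They extracted the dc limit by Pad\'e continuation from five Matsubara frequencies, a step that comes with no error bound. The equilibrium equations of this theory can now be solved at real frequencies \cite{solvers}. Real-frequency transport equations beyond quasiparticles are also known for electrons and phonons \cite{hm,lihm}. To our knowledge, none of this work gives a manifestly positive expression for the conductivity, or bounds on the size of the vertex corrections.

In this paper we obtain both. Our main result, Eq.~(\ref{eq:main}), is the exact dc limit of the theory of Ref.~\cite{eh}, written in terms of equilibrium spectral functions. It holds however broad the spectra are. The bounds that follow from it are Eqs.~(\ref{eq:Gbound}), (\ref{eq:encl}), and (\ref{eq:mott}), and the cusp at the transition is Eq.~(\ref{eq:cusp}). These are statements about the Luttinger-Ward theory, which has no small parameter at unitarity, and we do not evaluate them numerically there.

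In Sec.~\ref{sec:BM} we put Boltzmann theory in a form that can be generalized, and solve it at weak coupling. In Sec.~\ref{sec:dia} we sum the vertex corrections of the diagrammatic theory, derive the bounds, and consider the approach to the transition. Section~\ref{sec:con} contains our conclusions.

\section{Boltzmann Theory}
\label{sec:BM}

We set $\hbar=k_B=1$. Each species has density $n$, dispersion $\xi=k^2/2m-\mu$, and velocity $\bv=\bk/m$. Forces $\pm\bF$ on the two species drive currents ${\bm j}_\uparrow=-{\bm j}_\downarrow=\sigma\bF$. The relaxation time and the diffusion constant follow from $\sigma=n\tau_D/m$ and $D_s=\sigma/\chi_s$, where $\chi_s=\partial(n_\uparrow-n_\downarrow)/\partial(\mu_\uparrow-\mu_\downarrow)$.

We write $x=(\bk,\omega)$, and a prime on a function means that it is evaluated at $x'$. A pair has momentum ${\bm K}=\bk+\bk'$ and energy $\Omega=\omega+\omega'$. Let $f(\omega)$ and $n_B(\Omega)$ be the Fermi and Bose functions, and let $w=-\partial f/\partial\omega$. The retarded many-body $T$-matrix $\TM({\bm K},\Omega)$ has the spectral function $B=-2\Img\TM$, whose sign is that of $\Omega$. Spin transport is governed by the kernel
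\begin{equation}\label{eq:W}
W(x,x')=B({\bm K},\Omega)\,[n_B(\Omega)+f']\ge0 .
\end{equation}
It obeys detailed balance, because
\begin{equation}\label{eq:db}
wW=\frac{B/8T}{\sinh(\Omega/2T)\cosh(\omega/2T)\cosh(\omega'/2T)}
\end{equation}
is symmetric in $x$ and $x'$.

Boltzmann theory puts $x$ and $x'$ on shell. We write $\delta f_\uparrow=-\delta f_\downarrow=w\,\bF\cdot\bphi$. The collision $1\!\uparrow,2\!\downarrow\;\to3\!\downarrow,4\!\uparrow$ then enters through $\bphi_1-\bphi_2+\bphi_3-\bphi_4$. The $s$-wave rate is symmetric in 3 and 4, so the last two terms cancel, and the sum over final states produces $W$. This leaves
\begin{equation}\label{eq:BE}
\bphi=\frac{\bv}{\Gamma}+P\bphi,\qquad
P\bphi=\frac1\Gamma\int\!\frac{d\bk'}{(2\pi)^3}W\bphi',
\end{equation}
where the decay rate $\Gamma$ is fixed by $P1=1$. With the scalar product $\langle{\bm g},{\bm h}\rangle=\frac13\int d\bk\,(2\pi)^{-3}w\Gamma\,{\bm g}\cdot{\bm h}$, the conductivity is
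\begin{equation}\label{eq:sB}
\sigma_B=\langle\bv/\Gamma,(1-P)^{-1}\bv/\Gamma\rangle .
\end{equation}
The drift ansatz $\bphi\propto\bk$ of Ref.~\cite{mink} gives a variational lower bound on $\sigma_B$ \cite{ziman}. Omitting vertex corrections amounts to setting $P=0$, which gives the bubble value $\sigma_b$.

For $k_F|a|\ll1$ and $T\ll E_F$, with $a$ the scattering length, we have $B=8\pi a^2\Omega/K$. It follows that
\begin{equation}
\Gamma=\Gamma_0\Big(1+\frac{\omega^2}{\pi^2T^2}\Big),\qquad
\Gamma_0=\frac{\pi(k_Fa)^2T^2}{E_F}.
\end{equation}
The weight $1/K$ makes the average of $\hat\bk\cdot\hat\bk'$ equal to $-1/3$. We solve Eq.~(\ref{eq:BE}) by the method of Ref.~\cite{sykes}. Substituting $\bphi=\tau(\omega)\bv$ and $\tau=\cosh(\omega/2T)\int du\,e^{iu\omega/\pi T}H(u)$ gives
\begin{equation}
H-\partial_u^2H+\tfrac23\,{\rm sech}^2u\;H=\frac{{\rm sech}\,u}{\pi\Gamma_0}.
\end{equation}
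The Legendre functions $P_j^1(\tanh u)=\mathrm{sech}\,u\,(dP_j/d\zeta)_{\zeta=\tanh u}$ satisfy $(1-\partial_u^2)P_j^1=j(j+1)\,{\rm sech}^2u\,P_j^1$. Expanding $H$ in them, we find for $\bar\tau=\int d\omega\,w\tau$ and for $\tau(0)=\int du\,H$
\begin{align}
\Gamma_0\bar\tau&=\sum_{j\ \rm odd}\frac{2j+1}{j(j+1)[j(j+1)+\frac23]}\approx0.632,\label{eq:tbar}\\
\Gamma_0\tau(0)&=\sum_{j\ \rm odd}\frac{j(2j+1)P_{j-1}(0)^2}{(j+1)[j(j+1)+\frac23]}\approx0.805.\label{eq:t0}
\end{align}
Without the term $\frac23$ the sums are $\pi^2/12$ and 1, the bubble values, and subtracting these series makes the convergence rapid. The term $j=1$ equals $9/16$ in both sums and is the drift ansatz \cite{bruun}. The conductivity is $\sigma_B=N_0v_F^2\bar\tau/3$, with $N_0=mk_F/2\pi^2$.

\section{Diagrammatic Theory}
\label{sec:dia}

\subsection{Definitions}

We write the retarded Green's function as
\begin{equation}
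G=\frac1{\omega-\xi-\Sigma}=|G|e^{-i\theta},\qquad0<\theta<\pi .
\end{equation}
The spectral function and the width are
\begin{equation}\label{eq:AG}
A=2|G|\sin\theta,\qquad\Gamma=-2\Img\Sigma=\frac{2\sin\theta}{|G|},
\end{equation}
so that $A=|G|^2\Gamma$ and $A\Gamma=4\sin^2\theta$. With $\nabla=\partial/\partial\bk$ at fixed $\omega$, we define three radial vector fields,
\begin{equation}
\bl=\nabla\theta,\qquad{\bm r}=\nabla\ln|G|,\qquad{\bm s}=\nabla\ln A .
\end{equation}
With $\int_x=\int d\bk\,d\omega/(2\pi)^4$, the off-shell versions of $P$ and of the scalar product are
\begin{equation}\label{eq:P}
P{\bm g}=\frac1\Gamma\int_{x'}WA'{\bm g}',\quad
\langle{\bm g},{\bm h}\rangle=\frac13\int_xwA\Gamma\,{\bm g}\cdot{\bm h}.
\end{equation}

We take as given an equilibrium solution in the normal phase, differentiable in $\bk$ and with $\Gamma>0$, and a steady linear response around it. Frequency integrals are done first, and we assume that momentum integrals converge without boundary terms. We make no assumption about the shape or width of $A$.

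\subsection{Self-energy}

In the Luttinger-Ward theory both the particle-particle ladder $\TM$ and the line that closes it are built from the full $G$. In equilibrium $\Sigma=\mathcal S[G]$, where for any retarded function $h$
\begin{equation}\label{eq:S}
\mathcal S[h](x)=-\int_{x'}\big[2f'\,\TM\Img h'+n_BB\,h'^*\big].
\end{equation}
Adding and subtracting $f'BG'^*$ in the integrand gives
\begin{align}
\Sigma&=U-\int_{x'}W\,G'^*,\label{eq:Sig}\\
U&=-2\Img\int_{x'}f'G'\TM,\label{eq:U}
\end{align}
with $U$ real. The imaginary part of Eq.~(\ref{eq:Sig}) is $\Gamma=\int_{x'}WA'$. Thus $P$ is a Markov operator, self-adjoint by Eq.~(\ref{eq:db}), and $-1\le P\le1$.

The kernels depend on the momenta only through $\bk+\bk'$, so a gradient can be moved onto the inner line at the cost of a sign. With ${\bm b}=\nabla\Rea G/A$, this gives
\begin{align}
\nabla\Sigma&=-\mathcal S[\nabla G],\label{eq:w1}\\
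P{\bm s}&=-\nabla\ln\Gamma,\label{eq:w2}\\
\nabla\Rea\Sigma&=\nabla U+\Gamma P{\bm b}.\label{eq:w3}
\end{align}

\subsection{Vertex corrections}

Linearizing the self-consistent equations in $\bF$ generates all vertex corrections of the theory \cite{baym}. Exchanging the two species reverses $\bF$, so $\delta G_\downarrow=-\delta G_\uparrow$ for every Keldysh component. The pair bubble is symmetric in the two species and is therefore unchanged to first order. Hence $\TM$ and $n_B$ keep their equilibrium values. This is the vanishing of the Aslamazov-Larkin terms noted in Ref.~\cite{eh}.

We introduce the force through the kinetic momentum $\bk={\bm p}\pm\bF t$, as in the dc theory of H\"ansch and Mahan \cite{hm}. In the steady state, Wigner-transformed functions depend on the mean time $t$ only through $\bk$. For spin up, a convolution in time then becomes
\begin{equation}\label{eq:star}
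X\star Y=XY+\tfrac i2\bF\cdot(\partial_\omega X\,\nabla Y-\nabla X\,\partial_\omega Y)
\end{equation}
up to order $F^2$. The first-order gradient expansion is thus exact in linear response. The self-energy is a product in time, and $\bk+\bk'$ does not depend on $t$, so it acquires no gradient terms.

We write $G^<=iA\tilde f$ with $\tilde f=f+\delta f$. The Dyson equations are
\begin{equation}
A=G\star\Gamma\star G^*,\qquad A\tilde f=G\star\Gamma^{\rm in}\star G^*,
\end{equation}
with $\Gamma^{\rm in}=\int_{x'}BA'_\downarrow n_B(1-\tilde f'_\downarrow)$ and $\Gamma=\int_{x'}BA'_\downarrow(n_B+\tilde f'_\downarrow)$. We subtract $f$ times the first equation from the second. The only gradient terms that survive are those in which $\partial_\omega$ acts on $f$, and we obtain
\begin{align}
A\,\delta f={}&|G|^2(\Gamma^{\rm in}-f\Gamma)\nonumber\\
&+\tfrac i2w\Gamma\,\bF\cdot(G^*\nabla G-G\nabla G^*).
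\end{align}
The second line equals $wA\,\bF\cdot\bl$. For the first line we use $n_B(1-f-f')=ff'$, which gives
\begin{equation}
\Gamma^{\rm in}-f\Gamma=-\int_{x'}BA'(n_B+f)\,\delta f'_\downarrow .
\end{equation}
The change of the spectral function has dropped out. We set $\delta f_\uparrow=-\delta f_\downarrow=w\,\bF\cdot\bphi$ and use Eq.~(\ref{eq:db}) to find
\begin{equation}\label{eq:kin}
\bphi=\bl+P\bphi .
\end{equation}
This is Eq.~(\ref{eq:BE}) with the mean free path $\bv/\Gamma$ replaced by the phase gradient $\nabla\theta$.

The current ${\bm j}_\uparrow=\int_x\bv\,(A\,\delta f+f\,\delta A)$ does contain $\delta A$, which is not small when the spectra are broad. We eliminate it with the Ward identity (\ref{eq:w1}), in the spirit of Ref.~\cite{eliashberg}. The gradient term of $G^{-1}\star G$ vanishes, so $\delta G=G^2\delta\Sigma$. Since $\nabla G=G^2(\bv+\nabla\Sigma)$, we have
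\begin{equation}\label{eq:vdG}
\bv\,\delta G=\delta\Sigma\,\nabla G-\delta G\,\nabla\Sigma .
\end{equation}
The inner line of the self-energy has the opposite spin, so
\begin{equation}\label{eq:dS}
\delta\Sigma=-\mathcal S[\delta G]-\int_{x'}\TM A'\delta f' .
\end{equation}
Now consider the form $(g,h)=-2\Img\int_xf\,g\,\mathcal S[h]$ on retarded functions. Inserting Eq.~(\ref{eq:S}) and using $ff'+n_B(f+f')=n_B$, we find
\begin{equation}
(g,h)-(h,g)=2\Img\int_x\int_{x'}n_BB\,g\,h'^*=0 .
\end{equation}
The integral vanishes because, at fixed $\Omega$, both $g(\omega)$ and $h(\Omega-\omega)^*$ continue analytically into the upper half of the $\omega$ plane and decay there. When Eqs.~(\ref{eq:w1}) and (\ref{eq:dS}) are inserted in Eq.~(\ref{eq:vdG}), the two terms containing $\mathcal S$ therefore cancel in the current. What remains is
\begin{align}
\int_xf\bv\,\delta A&=2\Img\int_x\int_{x'}f\,\nabla G\;\TM A'\delta f'\nonumber\\
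&=\int_xA\,\delta f\,\nabla U,
\end{align}
where we integrated by parts and exchanged $x$ and $x'$. With ${\bm V}=\bv+\nabla U$, the conductivity is $\sigma=\langle{\bm V}/\Gamma,\bphi\rangle$.

Next we eliminate ${\bm V}$. From $\Rea G=|G|\cos\theta$ and $\bv+\nabla\Rea\Sigma=-\nabla(\cos\theta/|G|)$ we obtain
\begin{equation}\label{eq:b}
{\bm b}=\tfrac12({\bm r}\cot\theta-\bl),\qquad
\frac{\bv+\nabla\Rea\Sigma}{\Gamma}=\bl+{\bm b}.
\end{equation}
Together with Eq.~(\ref{eq:w3}) this gives
\begin{equation}\label{eq:V}
{\bm V}/\Gamma=\bl+(1-P){\bm b}.
\end{equation}
Using Eq.~(\ref{eq:kin}) and the symmetry of $P$, we arrive at
\begin{equation}\label{eq:pre}
\sigma=\langle\bl,(1-P)^{-1}\bl\rangle+\langle{\bm b},\bl\rangle .
\end{equation}
Finally, Eqs.~(\ref{eq:AG}) and (\ref{eq:w2}) show that
\begin{equation}\label{eq:sPs}
{\bm s}={\bm r}+\bl\cot\theta,\qquad P{\bm s}={\bm r}-\bl\cot\theta .
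\end{equation}
Hence $\|{\bm s}\|^2-\|P{\bm s}\|^2=4\langle{\bm r}\cot\theta,\bl\rangle=8\langle{\bm b},\bl\rangle+4\|\bl\|^2$.

\subsection{Results}

Substituting the last identity in Eq.~(\ref{eq:pre}), we obtain our main result,
\begin{equation}\label{eq:main}
\sigma=\underbrace{\frac12\Big\langle\bl,\frac{1+P}{1-P}\,\bl\Big\rangle}_{\sigma_w}
+\underbrace{\frac18\big\langle{\bm s},(1-P^2){\bm s}\big\rangle}_{\sigma_q}.
\end{equation}
Both terms are non-negative because $-1\le P\le1$. The conservation laws alone do not guarantee this.

The two terms have a simple meaning. A spin-up particle at $x$ forms a pair and leaves behind a spin-down hole at $x'$, which carries the same spin. The spin thus performs a reversible random walk with transition operator $P$, and it is displaced by $\bl$ at each step. The term $\sigma_w$ is proportional to the asymptotic variance per step of this walk \cite{kv}. The term $\sigma_q$ is the average of $P|{\bm s}|^2-|P{\bm s}|^2$, up to a constant. This is the Fisher information of the jump distribution with respect to a shift of $A$ in momentum. It describes the spreading in position that accompanies a selection in momentum. An additive quantum term in the diffusion constant is familiar from Lindblad descriptions of Brownian motion \cite{vh}.

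As a check, we consider sharp quasiparticles, for which $\bl\to\bv A/2$ and ${\bm s}\to2\bv\Rea G$. Integrated over $\omega/2\pi$, the functions $A^2$, $A^3$, and $A(\Rea G)^2$ give $2/\Gamma$, $6/\Gamma^2$, and $1/2\Gamma^2$. Therefore $\frac12\|\bl\|^2\to\frac34\sigma_b$, $\sigma_q\to\frac14\sigma_b$, and $P\bl\to P(\bv/\Gamma)$. Equation~(\ref{eq:main}) becomes $\sigma_b+\langle\bv/\Gamma,P(1-P)^{-1}\bv/\Gamma\rangle$, which is Eq.~(\ref{eq:sB}). In the opposite case of an arbitrarily large but momentum-independent $\Sigma$, with $P=0$ on radial fields, it becomes $\frac16\int_xwv^2A^2$. This is the Kubo formula used in Ref.~\cite{mink}.

We now derive three bounds. The first involves only the single-particle Green's function. By Eq.~(\ref{eq:w2}),
\begin{equation}
\sigma_q=\frac1{24}\int_xwA\Gamma\big(|\nabla\ln A|^2-|\nabla\ln\Gamma|^2\big)
\end{equation}
does not contain the kernel. Neither does $J=\langle\bl,{\bm r}\rangle$. Since $(1+P){\bm s}=2{\bm r}$, the Cauchy-Schwarz inequality gives
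\begin{equation}
4J^2=\langle\bl,(1+P){\bm s}\rangle^2\le(2\sigma_w)(8\sigma_q).
\end{equation}
From this uncertainty relation between the two terms we conclude that
\begin{equation}\label{eq:Gbound}
\frac{n\tau_D}{m}=\sigma\ \ge\ \sigma_q+\frac{J^2}{4\sigma_q}\ \ge\ |J| .
\end{equation}
The single-particle spectrum alone thus limits how far vertex corrections can raise the relaxation rate. To see the scale of $J$, we may neglect the momentum dependence of $\Sigma$. An integration by parts then gives $|J|=(1/4m)\int_xw\,\Gamma A^2/2$, which is $\hbar/4m$ times a density of states.

The second bound is two-sided. Let $W_0$ and $W_1$ be the angular averages of $W$ and of $W\hat\bk\cdot\hat\bk'$, and define the anisotropy of the scattering,
\begin{equation}
\eta(x)=\frac1\Gamma\int_{x'}A'|W_1|<1 .
\end{equation}
The inequality holds because $|W_1|<W_0$ wherever $W_0>0$. For a radial field ${\bm g}=g\hat\bk$ we have $\langle{\bm g},P{\bm g}\rangle=\frac13\int_x\int_{x'}wAA'W_1gg'$. From $2|gg'|\le g^2+g'^2$ and Eq.~(\ref{eq:db}) it follows that $1-\eta\le1-P\le1+\eta$ as operators on radial fields. Inversion reverses these inequalities. For any radial trial field ${\bm g}$ we define the residual ${\bm R}=\bl-(1-P){\bm g}$ and
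\begin{equation}\label{eq:E}
\sigma[{\bm g}]=\sigma_q-\tfrac12\|\bl\|^2+2\langle\bl,{\bm g}\rangle-\langle{\bm g},(1-P){\bm g}\rangle .
\end{equation}
Completing the square gives $\sigma-\sigma[{\bm g}]=\langle{\bm R},(1-P)^{-1}{\bm R}\rangle$, so that
\begin{equation}\label{eq:encl}
\Big\langle{\bm R},\frac{\bm R}{1+\eta}\Big\rangle\le\sigma-\sigma[{\bm g}]\le\Big\langle{\bm R},\frac{\bm R}{1-\eta}\Big\rangle .
\end{equation}
This extends the variational principle of Boltzmann theory to spectra of any width and adds an error bound that is quadratic in the residual. The choice ${\bm g}=0$ gives explicit integrals,
\begin{equation}\label{eq:g0}
\frac12\Big\langle\bl,\frac{1-\eta}{1+\eta}\bl\Big\rangle\le\sigma_w\le\frac12\Big\langle\bl,\frac{1+\eta}{1-\eta}\bl\Big\rangle .
\end{equation}

The third bound does not degrade as the scattering becomes stronger. Since $A\Gamma|\bl|^2=4(\partial_k\cos\theta)^2$, Eq.~(\ref{eq:g0}) implies
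\begin{equation}
\sigma\ge\frac1{6\pi^3}\int d\omega\,w\int dk\,k^2\,\frac{1-\eta}{1+\eta}\,(\partial_k\cos\theta)^2 .
\end{equation}
For each $\omega$, let $k_1$ be the largest momentum at which $\Rea G=0$, with $k_1=0$ if there is none. Because $\theta\to\pi$ at large $k$, the phase rises from $\pi/2$ at $k_1$ to $3\pi/4$ at some $k_2>k_1$. Let $\eta_0(\omega)$ be the maximum of $\eta$ between these two momenta. The Cauchy-Schwarz inequality gives $\int_{k_1}^{k_2}dk\,k^2(\partial_k\cos\theta)^2\ge\frac12(k_1^{-1}-k_2^{-1})^{-1}\ge k_1/2$. Hence
\begin{equation}\label{eq:mott}
\frac{\sigma}{N_0}\ge\frac{\hbar}{6\pi m}\int d\omega\,w\,\frac{1-\eta_0}{1+\eta_0}\,\frac{k_1}{k_F},
\end{equation}
where we restored $\hbar$. This is a bound of the Mott-Ioffe-Regel type that includes the vertex corrections. It depends on the angular distribution of the scattering but not on its strength. It also bounds $D_s$ whenever $\chi_s\le N_0$, as is found numerically at unitarity \cite{eh}.

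\subsection{Approach to the transition}

At the pairing instability the weight of the slow pair modes is $\int d\Omega\,n_BB\propto T/K^2$, which is integrable in three dimensions. We split $W=W_{\rm reg}+W_s$, where $W_s$ contains these modes and has the finite total weight
\begin{equation}
\Delta^2=\int_{\rm slow}\frac{d{\bm K}\,d\Omega}{(2\pi)^4}\,n_BB .
\end{equation}
Suppose that the regular part $\Gamma_{\rm reg}$ of the width stays positive. Since $A\le4/\Gamma\le4/\Gamma_{\rm reg}$, the slow modes add at most about $4\Delta^2/\min\Gamma_{\rm reg}$ to $\Gamma$, with the minimum taken over states near $-x$. The logarithmic divergence of the self-energy in Ref.~\cite{mink} is therefore a consequence of the undamped inner line. Moreover, $\Gamma(1-\eta)=\int_{x'}A'(W_0-|W_1|)$ can only increase when $W_s$ is added to $W_{\rm reg}$. The slow modes thus cannot drive $\eta$ to 1, and by Eq.~(\ref{eq:mott}) they cannot make $1/\tau_D$ diverge.

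At weak coupling we can calculate the singularity that remains. The pair propagator is \cite{lv}
\begin{equation}
-\TM^{-1}=N_0\big(\epsilon+L_0^2K^2-i\pi\Omega/8T\big),
\end{equation}
with $L_0=c\,v_F/T$ and $c^2=7\zeta(3)/48\pi^2$. Outside the Ginzburg region, $\epsilon=(T-T_c)/T_c$. We call a mode slow if $v_FK$ and $|\Omega|$ lie below a cutoff between $T\sqrt\epsilon$ and $T$. The other modes contribute terms that are analytic in $\epsilon$. Integrating $T/N_0(\epsilon+L_0^2K^2)$ over ${\bm K}$ gives
\begin{equation}\label{eq:D2}
\Delta^2(\epsilon)-\Delta^2(0)=-\frac{T\sqrt\epsilon}{4\pi N_0L_0^3}+O(\epsilon).
\end{equation}
The angular average of $A'$ is at most $\min(4/\Gamma_0,\pi/v_FK)$. Modes with $v_FK\lesssim T$ therefore add to $\Gamma$ at most a term of order $(T^3/E_F^2)\ln(T/\Gamma_0)$. Because $T_c/E_F$ is exponentially small in $1/k_F|a|$, this is much less than $\Gamma_0$ all the way to $\epsilon=0$. First order in $\Delta^2$ is then sufficient.

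We linearize the dispersion around $k_F$ and put ${\bm g}={\bm\psi}-{\bm b}$ in Eq.~(\ref{eq:E}). By Eq.~(\ref{eq:V}), $\sigma$ is the maximum over ${\bm\psi}$ of
\begin{align}
&\frac13\int_xw\,{\bm V}\cdot(2A{\bm\psi}-\nabla\Rea G)\nonumber\\
&\qquad-\frac16\int_x\int_{x'}wAWA'\,|{\bm\psi}-{\bm\psi}'|^2 .\label{eq:F}
\end{align}
Without the slow modes, $G^{-1}=\omega-\xi+i\Gamma(\omega)/2$ and ${\bm V}=\bv$. The maximum is then at ${\bm\psi}=\tau(\omega)\bv$, the solution found in Sec.~\ref{sec:BM}. By stationarity we may keep ${\bm\psi}$ fixed when we vary $W$, $G$, and ${\bm V}$.

We first vary $W$. A slow mode connects $x$ with a state close to $-x$, so that $|{\bm\psi}-{\bm\psi}'|^2=4v_F^2\tau^2$. The two spectral functions are Lorentzians in $\omega-\xi$ and in $\omega+\xi-\Omega-\bv\cdot{\bm K}$. They confine $|\omega|$ to values much smaller than $T$, where $w=1/4T$. Taking their arguments as the integration variables, we find
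\begin{equation}\label{eq:sum}
\int_xA(\bk,\omega)\,A({\bm K}-\bk,\Omega-\omega)=\pi N_0 .
\end{equation}
This depends only on the normalization of $A$, and not on $v_FK/\Gamma_0$. The resulting change of the conductivity is
\begin{equation}\label{eq:ds}
\delta\sigma=-\frac\pi6\,N_0v_F^2\,\tau(0)^2\,\frac{\Delta^2}{T}.
\end{equation}

The remaining variations are smaller. Neither ${\bm\psi}$ nor the background kernel depends on $\xi$, so the pseudogap enters Eq.~(\ref{eq:F}) only through $\int d\xi\,\delta G$. The same is true of its feedback on the background kernel. From Eq.~(\ref{eq:Sig}), a slow mode of unit weight contributes
\begin{equation}
\int d\xi\,\delta G=\frac{-2\pi i}{[2\omega-\Omega-\bv\cdot{\bm K}+i(\Gamma+\Gamma')/2]^2}.
\end{equation}
This is integrated against functions that vary on the scale $T$, and so changes $\sigma$ by a relative amount of order $\Delta^2/T^2$. That is smaller than Eq.~(\ref{eq:ds}) by a factor $\Gamma_0/T$. The term $\nabla\Rea G$ is a total derivative in $\xi$. Finally, Eq.~(\ref{eq:U}) is the fermionic Matsubara sum of $G(\bk',i\omega_n)\TM({\bm K},\omega+i\omega_n)$, in which $\TM$ is never critical. Hence $U$ changes only at relative order $\Delta^2/T^2$. So does the static susceptibility $\chi_s$, which involves $G$ only at Matsubara frequencies.

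Combining Eqs.~(\ref{eq:tbar}), (\ref{eq:t0}), (\ref{eq:D2}), and (\ref{eq:ds}), we obtain to leading order in $k_F|a|$
\begin{align}
\frac{D_s(\epsilon)}{D_s(0)}&=1+\kappa\sqrt\epsilon+O(\epsilon),\label{eq:cusp}\\
\kappa&=\frac{\pi\Gamma_0\tau(0)^2}{16c^3\bar\tau}\,\frac{T_c/E_F}{(k_Fa)^2}\approx85\,\frac{T_c/E_F}{(k_Fa)^2}.\nonumber
\end{align}
The relaxation rate $1/\tau_D$ has the same cusp with the opposite sign. Because of Eq.~(\ref{eq:sum}), the amplitude stays the same when the pair correlation length $L_0/\sqrt\epsilon$ grows beyond the mean free path, where a Boltzmann treatment of the slow modes is no longer justified.

We can now compare with the two approximations of Ref.~\cite{mink}. In Eq.~(\ref{eq:ds}) the full theory has $\Gamma_0^2\tau(0)^2\approx0.649$. The drift ansatz replaces this by $(9/16)^2\approx0.316$. The bubble has $\tau(0)=1/\Gamma_0$ and keeps only the loss term, which is half of the effect, so it gives $1/2$. The two approximations thus underestimate the singular part of $\sigma$ by factors of 2.05 and 1.30.

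\section{Conclusions and discussion}
\label{sec:con}

We have expressed the dc spin conductivity of the Luttinger-Ward theory, with all of its vertex corrections, as the sum of two non-negative terms. The formula contains both calculations of Ref.~\cite{mink} as approximations and replaces the analytic continuation of Ref.~\cite{eh} by two-sided bounds. It also tests the suggestion of Ref.~\cite{mink} that the pseudogap, the lifetime, and the vertex corrections are not crucial near the transition. At weak coupling the pseudogap and the broadening indeed drop out of the cusp. The vertex corrections do not: relative to the bubble they multiply the background conductivity by 0.77 and its singular part by 1.30.

Self-consistency is essential for including them. If the inner line of the self-energy is a bare propagator, its distribution is accelerated without limit, $\delta f=w\,\bF\cdot\bv\,t$. At weak coupling the corresponding vertex correction then adds a current $\langle\bv/\Gamma,P\bv\rangle\bF t=-n\bF t/3m$, and no dc limit exists.

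Some questions remain open. We have not proved a universal bound $D_s\ge{\rm const}\times\hbar/m$, because Eq.~(\ref{eq:mott}) still contains $\eta_0$ and $k_1$. We have also not treated the true critical region. Since only $\Delta^2$ enters Eq.~(\ref{eq:ds}), we expect an energy-like singularity there, as for the resistivity of a ferromagnet \cite{fl}. Finally, evaluating Eq.~(\ref{eq:encl}) with the spectra of Ref.~\cite{solvers} would show how much of the difference between the calculated \cite{eh} and measured \cite{zhang} diffusion constants is due to the analytic continuation.

\end{document}
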